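\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\NChow}{NChow}
\DeclareMathOperator{\NNum}{NNum}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
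\DeclareMathOperator{\Hmo}{Hmo}
\DeclareMathOperator{\dgcat}{dgcat}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[An elementary proof of semi-simplicity]{An elementary proof of the semi-simplicity of noncommutative numerical motives in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tabuada proved Kontsevich's conjecture that noncommutative numerical motives over a field of characteristic $p>0$, with coefficients in a field of characteristic zero, form a semi-simple abelian category. His proof rests on topological periodic cyclic homology and its K\"unneth theorem. We give a proof which uses only classical homological algebra and the hook length formula. First, by filtering a cyclic bar construction, we show that a $p$-local motive with zero Hochschild homology is numerically trivial. Then we apply this to the image of a $p$-integral Young symmetrizer on a tensor power of an arbitrary motive. The outcome is a trace identity, from which semi-simplicity follows by linear algebra. No cohomology theory with values in characteristic zero is needed, and all base fields, including imperfect ones and those of characteristic $2$, are treated at once. Jannsen's theorem and the finite generation of numerical Grothendieck groups follow.
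\end{abstract}

\maketitle
\tableofcontents

\section{Preliminaries}
We fix a field $k$ of characteristic $p>0$ and a field $F$ of characteristic zero. We also fix a discrete valuation ring $\cO\supseteq\Zp$ with uniformizer $p$ and residue field $k$. Such a ring exists for every $k$ by \cite[Thm.~29.1]{Matsumura}. Complexes are graded homologically, and the Koszul sign rule is in force.

\subsection{Cyclic complexes}\label{sub:cyclic}
By a \emph{cyclic complex} we mean a cyclic object $X=(X_q)_{q\geq0}$ in complexes of $\cO$-modules. Its normalized total complex is
$$C(X):=\bigoplus_{q\geq 0}\,(X_q/\text{degenerate elements})[q],\qquad \partial=b+(-1)^q d,$$
where $b$ is the alternating sum of the faces and $d$ is the differential of $X_q$. It carries Connes' operator $B$, of degree $1$, with $B^2=\partial B+B\partial=0$; see \cite[\S2.5 and \S5.3]{Loday}.

The $q^{\mathrm{th}}$ term of $C(X)$ is naturally a direct summand of $X_q[q]$. Hence $C$ is exact and, as one sees by filtering by $q$, it sends levelwise quasi-isomorphisms to quasi-isomorphisms. The Eilenberg--Zilber theorem \cite[\S8.5]{Weibel} states that the shuffle map $C(X)\otimes_\cO C(Y)\to C(X\otimes_\cO Y)$ is a natural homotopy equivalence.

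\subsection{Dg categories}\label{sub:dg}
Our reference is \cite{Keller}. Let $\dgcat(k)$ be the category of small $k$-linear dg categories. The \emph{cyclic bar construction} of $\cA\in\dgcat(k)$ is the cyclic complex
\begin{equation}\label{eq:bar}
\cA^\natural_q:=\bigoplus_{x_0,\ldots,x_q}\cA(x_1,x_0)\otimes_k\cA(x_2,x_1)\otimes_k\cdots\otimes_k\cA(x_0,x_q).
\end{equation}
Faces compose cyclically adjacent morphisms, degeneracies insert identities, and the cyclic operator $\tau$ rotates the factors, with the Koszul sign. In simplicial degree $q$ we have
\begin{equation}\label{eq:B}
B(a)=\sum_{i=0}^q(-1)^{qi}\,1\otimes\tau^i(a).
\end{equation}
The same formulas make sense over $\cO$. The \emph{Hochschild homology} of $\cA$, always taken over $k$, is $HH_*(\cA):=H_*C(\cA^\natural)$.

A functor $H$ from $\dgcat(k)$ to an additive category is an \emph{additive invariant} if it inverts Morita equivalences and if $H(\cA)\oplus H(\cC)\to H(\cB)$ is invertible whenever $\cA,\cC\subseteq\cB$ define a semi-orthogonal decomposition of $\mathrm{H}^0(\cB)$. Hochschild homology is an additive invariant \cite[\S5.3]{Keller}, \cite[\S2.2]{book}. Since $k$ is a field, the shuffle map gives a natural isomorphism
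\begin{equation}\label{eq:shuffle}
HH_*(\cA)\otimes_k HH_*(\cB)\simeq HH_*(\cA\otimes\cB),
\end{equation}
which respects the associativity, unit and symmetry constraints.

\subsection{Noncommutative motives}\label{sub:motives}
Let $R$ be a commutative ring. The universal additive invariant is a symmetric monoidal functor $U(-)_R\colon\dgcat(k)\to\Hmo_0(k)_R$ with the following property: additive invariants with values in an $R$-linear additive category, and natural transformations between them, extend uniquely to $R$-linear functors on $\Hmo_0(k)_R$ and natural transformations between these. See \cite{Additive} and \cite[\S2.3]{book}.

The objects of $\NChow(k)_R$, called \emph{noncommutative Chow motives}, are the formal direct summands of the $U(\cA)_R$ with $\cA$ smooth and proper. For smooth proper $\cA$ and $\cB$ we have
\begin{equation}\label{eq:Homs}
\Hom(U(\cA)_R,U(\cB)_R)=K_0(\cA^{\mathrm{op}}\otimes\cB)\otimes_\bbZ R.
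\end{equation}
This category is additive and rigid symmetric monoidal, with unit $\one=U(k)_R$ and $\End(\one)=R$; see \cite[\S4.1]{book}. By the universal property and \eqref{eq:shuffle}, $HH_*$ extends to a $\Zp$-linear symmetric monoidal functor from $\NChow(k)_{\Zp}$ to graded $k$-vector spaces. Its values are dualizable, so they have finite total dimension.

In a rigid symmetric monoidal category, the trace of $f\colon X\to X$ is a composite $\one\to X^\vee\otimes X\to\one$. The symmetric group $\fS_n$ acts on $X^{\otimes n}$, and if $\sigma\in\fS_n$ has cycles of lengths $\ell_1,\ldots,\ell_c$, then
\begin{equation}\label{eq:cycles}
\tr(\sigma\circ f^{\otimes n})=\tr(f^{\ell_1})\cdots\tr(f^{\ell_c});
\end{equation}
see \cite[\S7]{AK}. When the category is additive, the morphisms $f\colon X\to Y$ with $\tr(g\circ f)=0$ for all $g\colon Y\to X$ form a $\otimes$-ideal $\cN$. The category $\NNum(k)_F$ of \emph{noncommutative numerical motives} is obtained from $\NChow(k)_F/\cN$ by splitting idempotents.

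\section{Truncated cyclic homology}\label{sec:cyclic}
Hochschild homology computes traces only modulo $p$. Its vanishing nevertheless forces traces to vanish exactly.

\begin{theorem}\label{thm:vanishing}
Let $M\in\NChow(k)_{\Zp}$. If $HH_*(M)=0$, then every endomorphism of $M$ has trace zero.
\end{theorem}

We deduce this from the existence of finite extensions of Hochschild homology which detect any given power of $p$.

\begin{proposition}\label{prop:E}
For every $s\geq0$ there is a functor $E$ from $\dgcat(k)$ to complexes of $\cO$-modules with the following properties.
\begin{itemize}
\item[(i)] There are subfunctors $E=\Fil^0\supseteq\Fil^1\supseteq\cdots\supseteq\Fil^l=0$ such that each $H_*(\Fil^i/\Fil^{i+1})$ is naturally isomorphic to a shift of $HH_*$.
\item[(ii)] We have $p^s\cdot H_0E(k)\neq0$.
\end{itemize}
\end{proposition}

\subsection*{Proof of Theorem \ref{thm:vanishing}}
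Fix $s$ and let $E$ be as in Proposition \ref{prop:E}. By the five lemma and descending induction on $i$, each $H_*\Fil^i$ is an additive invariant with values in graded $\cO$-modules. These functors therefore extend to $\Zp$-linear functors on $\NChow(k)_{\Zp}$, and so do the natural transformations
$$H_*\Fil^{i+1}\too H_*\Fil^i\too H_*(\Fil^i/\Fil^{i+1}).$$
This sequence is exact on every $U(\cA)_{\Zp}$, hence on every direct summand of such an object. Since $HH_*(M^\vee\otimes M)=HH_*(M^\vee)\otimes_k HH_*(M)=0$, descending induction gives $H_*E(M^\vee\otimes M)=0$.

Let $f\in\End(M)$. The endomorphism $\tr(f)\in\Zp$ of $\one$ factors through $M^\vee\otimes M$, so it annihilates $H_0E(k)$. By (ii), it is divisible by $p^{s+1}$. As $s$ is arbitrary, $\tr(f)=0$.\qed

\subsection*{Proof of Proposition \ref{prop:E}}
Consider the commutative dg $\cO$-algebra
$$\Lambda:=\cO\oplus\cO\xi,\qquad \deg\xi=1,\quad \xi^2=0,\quad d\xi=p.$$
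The projection $\Lambda\to k$ is a quasi-isomorphism. A dg $\Lambda$-module $P$ is \emph{semi-free} if it is the union of dg submodules $0=P_{-1}\subseteq P_0\subseteq P_1\subseteq\cdots$ whose successive quotients are direct sums of shifts of $\Lambda$. In that case $P\to P\otimes_\Lambda k$ is a quasi-isomorphism. Direct sums and tensor products over $\Lambda$ of semi-free modules are semi-free.

\medskip
\noindent\emph{Step 1: resolution.}
Every $\cA\in\dgcat(k)$ has a functorial resolution $Q\cA\to\cA$. By this we mean a $\Lambda$-linear dg functor which is the identity on objects and a quasi-isomorphism on morphism complexes, and whose source has semi-free morphism complexes. We recall the usual construction (cf.\ \cite[App.~B]{Drinfeld}).

Start with the objects of $\cA$ and the $\Lambda$-multiples of their identities. Given one stage, consider all pairs $(z,a)$, where $a\colon x\to y$ is a morphism of $\cA$ of some degree $i$ and $z\colon x\to y$ is a cycle of degree $i-1$ of the given stage which maps to $da$. The next stage is obtained by freely adjoining, for each pair, a morphism $t\colon x\to y$ of degree $i$ with $dt=z$ and $t\mapsto a$. Let $Q\cA$ be the union of the stages.

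No choices were made, so $Q$ is a functor. The pairs $(0,a)$ make $Q\cA\to\cA$ surjective on homology, and the general pairs make it injective on homology. The composable words in the generators form a $\Lambda$-basis of the morphisms of $Q\cA$. Define weights recursively: the weight of a word is the sum of the weights of its letters, and the weight of a generator $t$ is the least positive integer exceeding the weights of all words in $dt$. The differential of a word involves only words of smaller weight, so the filtration by weight proves semi-freeness.

\medskip
\noindent\emph{Step 2: definition of $E$.}
Let $Z$ and $T$ be the cyclic bar constructions of $Q\cA$ and of $\Lambda$, formed with tensor products \emph{over $\cO$}. Thus $T_q=\Lambda^{\otimes(q+1)}$ is the exterior algebra on $\xi_0,\ldots,\xi_q$, where $\xi_i$ is the copy of $\xi$ in the $i^{\mathrm{th}}$ factor. The complex $Z_q$ is a dg $T_q$-module which is free as a graded module. These module structures are compatible with the faces, degeneracies and cyclic operators, because composition in $Q\cA$ is $\Lambda$-bilinear.

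Let $L_q\subset T_q$ be the $\cO$-span of the differences $\xi_i-\xi_{i'}$. It consists of cycles and has the basis $\eta_i:=\xi_i-\xi_0$, $1\leq i\leq q$. Every structure map of $T$ sends each $\xi_i$ to some $\xi_{i'}$, so $L$ is a cyclic subcomplex of $T$. We obtain cyclic subcomplexes $Z\supseteq LZ\supseteq L^2Z\supseteq\cdots$. Put $m:=p^s$ and
$$E(\cA):=\big(\,C(Z/L^mZ)\otimes_\cO\cO[u]/(u^m),\ \partial+uB\,\big),\qquad\deg u=-2.$$

\medskip
\noindent\emph{Step 3: proof of} (i).
Filter $E(\cA)$ by the powers of $u$, and refine this filtration by the powers of $L$. The subquotients are shifts of the complexes $C(L^jZ/L^{j+1}Z)$ with $j<m$.

The quotient $Z/LZ$ is the cyclic bar construction of $Q\cA$ over $\Lambda$. Both maps
$$Z/LZ\too(Z/LZ)\otimes_\Lambda k=(Q\cA\otimes_\Lambda k)^\natural\too\cA^\natural$$
are levelwise quasi-isomorphisms. For the first, this follows from semi-freeness. For the second, it holds because $Q\cA(x,y)\otimes_\Lambda k\to\cA(x,y)$ is a quasi-isomorphism of complexes over a field.

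Next, $T_q$ is the exterior algebra on $\xi_0,\eta_1,\ldots,\eta_q$, and $Z_q$ is free over it. Multiplication is therefore an isomorphism of cyclic complexes $\wedge^jL\otimes_\cO Z/LZ\simeq L^jZ/L^{j+1}Z$, where $\wedge^jL_q$ is a free $\cO$-module placed in degree $j$. By \S\ref{sub:cyclic} we get natural quasi-isomorphisms
$$C(L^jZ/L^{j+1}Z)\too C(\wedge^jL\otimes_\cO\cA^\natural)\longleftarrow C(\wedge^jL)\otimes_\cO C(\cA^\natural).$$
For $1\leq i\leq q$, the degeneracy which inserts $1$ as the $i^{\mathrm{th}}$ factor maps $\wedge^jL_{q-1}$ onto the span of the monomials not involving $\eta_i$. Hence $C(\wedge^jL)$ is free of rank one on $\eta_1\cdots\eta_j\in\wedge^jL_j$, which has total degree $2j$. We conclude that, naturally in $\cA$,
\begin{equation}\label{eq:graded}
H_*C(L^jZ/L^{j+1}Z)\simeq HH_{*-2j}(\cA).
\end{equation}

\medskip
\noindent\emph{Step 4: proof of} (ii).
Steps 2 and 3 apply to any resolution, and $\Lambda\to Qk$ is a map of resolutions of $k$. By \eqref{eq:graded}, we may therefore compute $H_*E(k)$ with $T$ in place of $Z$.

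In simplicial degree $j$, the complex $C(T)$ has the basis
$$\alpha_j:=1\otimes\xi^{\otimes j}=\eta_1\cdots\eta_j,\qquad \beta_j:=\xi\otimes\xi^{\otimes j}=\xi_0\eta_1\cdots\eta_j,$$
where the equalities hold modulo degenerate elements. These have total degrees $2j$ and $2j+1$. They lie in $C(L^mT)$ when $j\geq m$, while $L_j^m=0$ when $j<m$. So $C(T/L^mT)$ has the basis $\alpha_j,\beta_j$ with $0\leq j<m$.

The operator $b$ kills $\alpha_j$ and $\beta_j$, since $L_{j-1}^j=0$. Moreover $\tau(\beta_j)=(-1)^j\beta_j$. Using \eqref{eq:B} we find
$$\partial\alpha_j=B\alpha_j=0,\qquad \partial\beta_j=(-1)^jp\,\alpha_j,\qquad B\beta_j=(j+1)\,\alpha_{j+1},$$
with $\alpha_m=0$. After adjoining $u$, the elements $e_j:=\alpha_ju^j$ form a basis in degree $0$, and the elements $\beta_ju^j$ form a basis in degree $1$. Thus $H_0E(k)$ is the $\cO$-module with generators $e_0,\ldots,e_{m-1}$ and relations
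$$(-1)^jp\,e_j+(j+1)\,e_{j+1}=0\quad(0\leq j<m-1),\qquad p\,e_{m-1}=0.$$
With signs chosen successively, the assignment
$$e_j\longmapsto\pm\,\frac{(m-1)!}{j!}\;p^{\,j-m}$$
respects these relations modulo $\cO$, and so defines a homomorphism $H_0E(k)\to\cO[1/p]/\cO$. Since $m=p^s$ and $v_p(m!)<m$, the number $p^s(m-1)!\,p^{-m}=m!/p^m$ does not lie in $\cO$. Hence $p^se_0\neq0$.\qed

\begin{remark}[Related work]\label{rk:PV}
The functor $E$ is a truncation of derived negative cyclic homology over $\cO$. Step 4 is a truncated form of the known computation of the derived cyclic homology of $\bbZ/p$ over $\bbZ$; see Brun \cite[\S7]{Brun} and the end of \cite[\S2]{PV}. Petrov and Vologodsky \cite{PV}, extending a computation of Kaledin, also treat the cyclic bar construction of a dg category as a module over that of the base. For perfect $k$ and odd $p$, they obtain in this way an algebraic model of topological periodic cyclic homology. This requires a multiplicative Gauss--Manin connection, and an augmentation which they show does not exist for $p=2$. Property (ii) is much weaker than the existence of such an augmentation, and it holds for all $p$.
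\end{remark}

\section{Trace identities}\label{sec:trace}
We say that an object $X$ of an $F$-linear rigid symmetric monoidal category \emph{satisfies a trace identity} if there are $n\geq1$ and $\eps=\sum_\sigma\eps_\sigma\sigma\in\bbQ[\fS_n]$ such that
\begin{equation}\label{eq:identity}
\eps_1\neq0\qquad\text{and}\qquad\tr(\eps\circ g)=0\quad\text{for all }g\in\End(X^{\otimes n}).
\end{equation}

\begin{theorem}\label{thm:identity}
Every object of $\NChow(k)_F$ satisfies a trace identity.
\end{theorem}

\begin{proof}
Condition \eqref{eq:identity} passes to direct summands of $X$, by extending $g$ by zero. So let $X=U(\cA)_F$, with $\cA$ smooth and proper. Apply Lemma \ref{lem:Smith} below to $V=HH_*(\cA)$, and let $M$ be the image of the resulting idempotent $\eps$ on $U(\cA)_{\Zp}^{\otimes n}$. Then $HH_*(M)=\eps V^{\otimes n}=0$.

For an endomorphism $g$ of $U(\cA)_{\Zp}^{\otimes n}$, the number $\tr(\eps g)=\tr(\eps g\eps)$ is the trace of an endomorphism of $M$. It vanishes by Theorem \ref{thm:vanishing}. By \eqref{eq:Homs}, these endomorphisms $g$ span $\End(X^{\otimes n})$ over $F$.
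\end{proof}

\begin{lemma}\label{lem:Smith}
Let $V$ be a graded $k$-vector space of finite total dimension $D$. There are $n\geq1$ and an idempotent $\eps\in\Zp[\fS_n]$ with $\eps_1\neq0$ and $\eps V^{\otimes n}=0$.
\end{lemma}

\begin{proof}
We use the following facts about the Young symmetrizer $c_\lambda\in\bbZ[\fS_n]$ of a partition $\lambda$ of $n$; see \cite[Thm.~4.3, Formula~4.12 and Lem.~4.26]{FH}. Let $h$ be the product of the hook lengths of $\lambda$. Then $c_\lambda^2=hc_\lambda$, the identity has coefficient $1$ in $c_\lambda$, and $\bbQ[\fS_n]c_\lambda$ is an irreducible representation of dimension $n!/h$.

Choose an integer $r>6pD$, and let
$$\lambda:=\big((p-1)r,\ (p-1)(r-1),\ \ldots,\ p-1\big),\qquad n=(p-1)\frac{r(r+1)}{2}\geq\frac{r^2}{2}.$$
A box with $\ell$ boxes below it has $(p-1)\ell+a$ boxes to its right, for some $0\leq a\leq p-2$. Its hook length $p\ell+a+1$ is prime to $p$ and smaller than $pr$. Hence $\eps:=c_\lambda/h$ is an idempotent of $\Zp[\fS_n]$ with $\eps_1=1/h$. Using $n!\geq(n/3)^n$, we get
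$$\dim\bbQ[\fS_n]\eps=\frac{n!}{h}\geq\Big(\frac{n}{3pr}\Big)^n\geq\Big(\frac{r}{6p}\Big)^n>D^n.$$

Write $V=W\otimes_{\Zp}k$, with $W$ a free graded $\Zp$-module. If $\eps w\neq0$ for some $w\in W^{\otimes n}$, then $c\mapsto cw$ embeds the irreducible representation $\bbQ[\fS_n]\eps$ into $W^{\otimes n}\otimes\bbQ$. This is impossible, since the latter has dimension $D^n$. So $\eps$ kills $W^{\otimes n}$, and therefore also $V^{\otimes n}=W^{\otimes n}\otimes_{\Zp}k$.
\end{proof}

\begin{remark}[Smith's idempotents]
The idempotents of Lemma \ref{lem:Smith}, and their use on tensor powers of graded vector spaces, are due to J.~H.~Smith, who employed them to construct finite spectra; see \cite[App.~C]{Ravenel}. Up to transposition, the same partitions are used in the study of tensor categories in Kleshchev's appendix to \cite{CEO} and in the recent preprint \cite{NoS}.
\end{remark}

\section{Semi-simplicity}\label{sec:semi}
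We can now prove the main theorem.

\begin{theorem}[{Tabuada \cite[Thm.~3.1]{Tabuada}}]\label{thm:main}
For every field $k$ of characteristic $p>0$ and every field $F$ of characteristic zero, $\NNum(k)_F$ is a semi-simple abelian category with finite-dimensional morphism spaces.
\end{theorem}

The statement was conjectured by Kontsevich, and its analogue over base fields of characteristic zero is due to Marcolli and Tabuada \cite{MT}. The proof in \cite{Tabuada} passes to the perfect closure of $k$, turns topological periodic cyclic homology $TP$ into a symmetric monoidal functor to super vector spaces over $W(k)[1/p]$, and applies a criterion of Andr\'e and Kahn. Its main input is the K\"unneth theorem for $TP$ of Blumberg and Mandell \cite{BM}.

The shortest earlier route known to us replaces \cite{BM} with the argument of Antieau, Mathew and Nikolaus \cite{AMN}. That route needs $THH$ as a symmetric monoidal functor to the $\infty$-category of circle-equivariant $THH(k)$-module spectra, B\"okstedt's periodicity theorem, the identification $TP_0(k)=W(k)$, and a theorem that dualizable equivariant modules are perfect. In the present proof, Proposition \ref{prop:E} and Lemma \ref{lem:Smith} take the place of all of these. The only K\"unneth formula used is the classical one \eqref{eq:shuffle}, and the functor $E$ needs no multiplicative structure.

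\begin{corollary}[Jannsen \cite{Jannsen}]\label{cor:Jannsen}
Grothendieck's numerical motives over $k$ with coefficients in $F$ form a semi-simple abelian category $\Num(k)_F$.
\end{corollary}

Jannsen's proof relies on the existence of a Weil cohomology theory, and the proof in \cite{Tabuada} relies on $TP$. The proof below uses neither.

\subsection*{Proof of Theorem \ref{thm:main}}
By Theorem \ref{thm:identity}, the following proposition applies to $\NChow(k)_F$.

\begin{proposition}\label{prop:criterion}
Let $\mathrm{D}$ be an $F$-linear additive rigid symmetric monoidal category with $\End(\one)=F$, all of whose objects satisfy a trace identity. Then the idempotent completion of $\mathrm{D}/\cN$ is a semi-simple abelian category with finite-dimensional morphism spaces.
\end{proposition}

\begin{proof}
Let $X$ be an object of $\mathrm{D}$, and let $n$ and $\eps$ be as in \eqref{eq:identity}.

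\smallskip
(a) \emph{The space $\Hom(\one,X)/\cN$ has dimension less than $n$.}
Suppose that $x_1,\ldots,x_n\colon\one\to X$ are linearly independent modulo $\cN$. This means that the linear forms $y\mapsto y\circ x_j$ on $\Hom(X,\one)$ are linearly independent. So there are $y_1,\ldots,y_n\colon X\to\one$ with $y_i\circ x_j=\delta_{ij}$. Put $x:=x_1\otimes\cdots\otimes x_n$ and $y:=y_1\otimes\cdots\otimes y_n$. The scalar $y\circ\sigma\circ x$ is $1$ for $\sigma=1$ and $0$ otherwise. This gives the contradiction
$$0=\tr(\eps\circ x\circ y)=y\circ\eps\circ x=\eps_1.$$

(b) \emph{If $f\in\End(X)$ is nilpotent modulo $\cN$, then $\tr(f)=0$.}
We have $\tr(f^j)=0$ for all large $j$. If $\tr(f)\neq0$, let $j$ be the largest integer with $\tr(f^j)\neq0$, and put $g:=f^j$. Then $\tr(g^\ell)=0$ for all $\ell\geq2$. By \eqref{eq:cycles}, this gives the contradiction
$$0=\tr(\eps\circ g^{\otimes n})=\eps_1\tr(g)^n.$$

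(c) \emph{Conclusion.}
Duality identifies the trace pairing between $\Hom(X,Y)$ and $\Hom(Y,X)$ with the composition pairing between $\Hom(\one,X^\vee\otimes Y)$ and $\Hom(X^\vee\otimes Y,\one)$. So (a), applied to $X^\vee\otimes Y$, shows that all morphism spaces of $\mathrm{D}/\cN$ are finite-dimensional.

Let $f$ lie in the Jacobson radical of the finite-dimensional algebra $A:=\End(X)/\cN$. For every $g\in A$ the product $gf$ is nilpotent, so $\tr(gf)=0$ by (b). Thus $f=0$ in $A$. Hence $A$ is semi-simple, and so is $eAe$ for every idempotent $e\in A$. These are the endomorphism algebras of the idempotent completion of $\mathrm{D}/\cN$. We conclude by the elementary fact \cite[Lem.~2]{Jannsen} that an idempotent complete $F$-linear additive category whose endomorphism algebras are finite-dimensional and semi-simple is a semi-simple abelian category.
\end{proof}

\subsection*{Proof of Corollary \ref{cor:Jannsen}}
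The Grothendieck--Riemann--Roch theorem yields an $F$-linear symmetric monoidal functor $\Chow(k)_F\to\NChow(k)_F$; see \cite[Thm.~1.1]{CvsNC} and \cite[\S4.2]{book}. Such a functor preserves traces and the actions of the symmetric groups. A trace identity for the image of a Chow motive is therefore a trace identity for that motive. By Theorem \ref{thm:identity}, Proposition \ref{prop:criterion} applies to $\Chow(k)_F$.\qed

\begin{remark}[Related work]
We claim no novelty for Proposition \ref{prop:criterion}. Part (c) is Jannsen's argument. Parts (a) and (b) belong to the theory of Schur-finiteness initiated by Deligne \cite{Deligne}; for closely related statements see O'Sullivan \cite{OSullivan} and Etingof--Penneys \cite[Cor.~1.5]{EP}. What appears to be new is the way the trace identity is obtained: a $p$-integral idempotent reduces it to the vanishing statement of Theorem \ref{thm:vanishing}, which can be checked on the subquotients of a filtration. This method does not construct the realization $TP(-)[1/p]$, so it does not replace those further results of \cite{Tabuada} whose statements involve $TP$.
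\end{remark}

\section{Numerical Grothendieck groups}
Let $\cA$ be a smooth proper dg category over $k$. The Euler form $\chi$ on $K_0(\cA)$ sends a pair of perfect modules $(P,P')$ to the Euler characteristic of $\mathbf{R}\!\Hom_\cA(P,P')$. Its left and right kernels coincide \cite[Prop.~4.24]{book}, and the quotient of $K_0(\cA)$ by this kernel is the \emph{numerical Grothendieck group} of $\cA$.

\begin{corollary}[{\cite[Thm.~6.1]{Tabuada}}]
The numerical Grothendieck group of $\cA$ is free abelian of finite rank.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, there are classes $a_1,\ldots,a_r\in K_0(\cA)$ which span $K_0(\cA)\otimes\bbQ=\Hom(\one,U(\cA)_\bbQ)$ modulo $\cN$. For a perfect module $P$, the linear form $\chi([P],-)$ is composition with the morphism $U(\cA)_\bbQ\to\one$ defined by $\mathbf{R}\!\Hom_\cA(P,-)$, so it vanishes on $\cN$. Hence the kernel of the homomorphism
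$$K_0(\cA)\too\bbZ^r,\qquad a\longmapsto\big(\chi(a,a_1),\ldots,\chi(a,a_r)\big),$$
is exactly the left kernel of $\chi$. The numerical Grothendieck group thus embeds in $\bbZ^r$.
\end{proof}

\end{document}
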